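\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathcal E}
\newcommand{\Tu}{\mathcal T}

\title{Sharp $L^1$ bounds for the time and space derivatives\\ of random walks on doubling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a lazy reversible random walk on a graph with the volume doubling property. We prove that the norms on $L^1$ of the time derivative and of the gradient of $P^n$ are at most of order $(\log n)^{1/2}/n$ and $(\log n)^{3/4}/\sqrt n$. Both rates are attained, for all $n$, by the lazy simple random walk on an Ahlfors regular graph of bounded degree. Doubling therefore implies neither analyticity on $L^1$ nor the $L^1$ gradient estimate. We also find the exact order, as $p\to1$, of the constants in the corresponding $L^p$ estimates on general graphs.
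\end{abstract}

\tableofcontents

\bigskip

\noindent We write $A\lesssim B$ when $A\le CB$, and $A\simeq B$ when $A\lesssim B\lesssim A$. In the upper bounds, $C$ depends only on the constants in the hypotheses, unless stated otherwise. In Section~\ref{sec:ex} and in the appendix it is numerical. Functions are real valued, and we set $0\log0=0$ and $0/0=0$.

\section{Introduction and statement of the results}

Stein proved in \cite{Stein} that symmetric Markov semigroups are analytic on $L^p$ for $1<p<\infty$. Coulhon and Duong \cite{CD2} obtained the companion estimate for the gradient of the heat semigroup, for $1<p\le2$, on every complete manifold. For a lazy reversible random walk $P$ on a graph with differential $d$, these two estimates read
\begin{equation}\label{eq:two}
\|(I-P)P^n\|_{p\to p}\le \frac{C_p}{n},\qquad \|dP^n\|_{p\to p}\le\frac{C_p}{\sqrt n}.
\end{equation}
For $1<p\le 2$ they hold without any assumption on the large scale geometry \cite{CSC,Dun2}.

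For $p=1$, both estimates fail on a regular tree of degree three, where the walk has positive speed. The classical positive results assume the doubling property together with a pointwise bound on the heat kernel. Gaussian bounds give the first estimate (see \cite{Ouh} in continuous time and \cite{Christ,Blunck,Dun1} in discrete time). They also give the second one, a form of which is the main step in the study of the Riesz transform in \cite{CD1,Russ}. Sub-Gaussian bounds are enough as well \cite{CCFR}.

Pointwise kernel bounds have since been removed from the theory of the Riesz transform for $p\le2$; see the recent preprints \cite{CJLL,Wang}. This leaves the following question, which is implicit in the works above rather than a stated conjecture. \emph{Does the doubling property alone imply \eqref{eq:two} for $p=1$? If not, what are the correct rates?} To our knowledge it had not been answered for either estimate.

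We answer it for both. The first estimate loses exactly a factor $(\log n)^{1/2}$, and the second one exactly a factor $(\log n)^{3/4}$. These losses occur even for the simple random walk on a graph in which all balls of radius $r$ have about $r^4$ vertices. On the other hand, from a given starting point they can only occur at a sparse set of times.

\subsection{The discrete setting}

A weighted graph is a finite or countable set $\Gamma$, with at least two points, together with weights $\mu_{xy}=\mu_{yx}\ge0$. Two vertices are neighbours if $\mu_{xy}>0$. Our graphs are connected and have bounded degree. We denote the graph distance by $\rho$ and set
\[
m(x)=\sum_y\mu_{xy},\qquad B(x,r)=\{y:\rho(x,y)\le r\},\qquad V(x,r)=m(B(x,r)).
\]
The norms $\|f\|_p$ and the pairing $\langle f,g\rangle$ refer to the measure $m$. The Markov operator and the Laplacian are
\[
Pf(x)=\frac1{m(x)}\sum_y\mu_{xy}f(y),\qquad \Delta=I-P .
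\]
The operator $P$ is a contraction on every $L^p$. If the random walk $(X_n)$ has initial density $u$ with respect to $m$, then $X_n$ has density $P^nu$. We write $p_n^x=P^n(\mathbf 1_{\{x\}}/m(x))$ for the density of the walk started at $x$.

The differential of $f$ is $df(x,y)=f(x)-f(y)$, with the norms
\[
\|df\|_p=\Big(\sum_{x,y}\mu_{xy}|f(x)-f(y)|^p\Big)^{1/p}\le 2\|f\|_p .
\]
If $f$ is finitely supported, then
\begin{equation}\label{eq:ibp}
\langle\Delta f,g\rangle=\frac12\sum_{x,y}\mu_{xy}\,df(x,y)\,dg(x,y).
\end{equation}
The sequences $\|\Delta P^n\|_{p\to p}$ and $\|dP^n\|_{p\to p}$ are nonincreasing. For $p=1$ they are equal to $\sup_x\|\Delta p_n^x\|_1$ and $\sup_x\|dp^x_n\|_1$.

\begin{rmq}
Suppose that the positive transition probabilities are bounded below, as in our example. Then $\|df\|_p$ is comparable, uniformly in $p\in[1,2]$, to the $L^p$ norm of the usual length of the gradient of $f$.
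\end{rmq}

\begin{defi}
The entropy of the walk started at $x$ is
\[
H_n(x)=-\sum_y p^x_n(y)\log\big(m(x)p_n^x(y)\big)\,m(y).
\]
\end{defi}

We have $H_0(x)=0$, and $H_n(x)$ is nondecreasing in $n$ by Lemma~\ref{lem:diss} below.

\subsection{Assumptions on the graph}

Throughout the paper the walk is lazy: there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{LB}\tag{LB}
\mu_{xx}\ge\epsilon\, m(x)\qquad\text{for all }x\in\Gamma .
\end{equation}
The \emph{lazy simple random walk} on an unweighted graph corresponds to $\mu_{xy}=1$ on the edges and $\mu_{xx}=\deg x$. It satisfies \eqref{LB} with $\epsilon=1/2$.

\begin{defi}
The graph is \emph{doubling} if $V(x,2r)\le CV(x,r)$ for all $x\in\Gamma$ and $r>0$. It is \emph{Ahlfors regular} of dimension $D$ if $V(x,r)\simeq r^D$ for all $x\in\Gamma$ and $r\ge1$. It has \emph{polynomial growth} if there are $A,D$ such that
\begin{equation}\label{PG}\tag{PG}
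V(x,r)\le A(1+r)^Dm(x)\qquad\text{for all }x\in\Gamma,\ r\ge0 .
\end{equation}
\end{defi}

An Ahlfors regular graph with $m\simeq1$ is doubling, and a doubling graph satisfies \eqref{PG}.

\subsection{Main results}

\begin{theo}\label{thm:upper}
Assume \eqref{LB} and \eqref{PG}. Then, for all $n\ge2$,
\[
\|\Delta P^n\|_{1\to1}\lesssim\frac{(\log n)^{1/2}}{n},\qquad
\|dP^n\|_{1\to1}\lesssim\frac{(\log n)^{3/4}}{\sqrt n}.
\]
Moreover, fix $x\in\Gamma$ and $K\ge1$, and let $E$ be the set of $k\in\{1,\dots,n\}$ such that $\|\Delta p_k^x\|_1>K/k$ or $\|dp_k^x\|_1>K/\sqrt k$. Then $\sum_{k\in E}1/k\lesssim K^{-2}\log n$.
\end{theo}

\begin{theo}\label{thm:Lp}
Assume \eqref{LB} only. Then, for all $1<p<2$ and $n\ge1$,
\[
\|\Delta P^n\|_{p\to p}\lesssim\frac{1}{(p-1)^{1/2}\,n},\qquad
\|dP^n\|_{p\to p}\lesssim\frac{1}{(p-1)^{3/4}\sqrt n}.
\]
\end{theo}

All four exponents are optimal, and one graph shows it.

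\begin{theo}\label{thm:sharp}
There is an unweighted graph of bounded degree, Ahlfors regular of dimension $4$, on which the lazy simple random walk satisfies
\[
\|\Delta P^n\|_{1\to1}\simeq\frac{(\log n)^{1/2}}{n},\qquad
\|dP^n\|_{1\to1}\simeq\frac{(\log n)^{3/4}}{\sqrt n}\qquad\text{for all }n\ge2,
\]
and
\[
\sup_{n\ge1}n\|\Delta P^n\|_{p\to p}\simeq(p-1)^{-1/2},\qquad
\sup_{n\ge1}\sqrt n\,\|dP^n\|_{p\to p}\simeq(p-1)^{-3/4}\qquad\text{for all }1<p<2 .
\]
\end{theo}

Theorem~\ref{thm:upper} follows from the next result, in which the geometry appears only through the entropy.

\begin{theo}\label{thm:ent}
Assume \eqref{LB}. For all $x\in\Gamma$ and $n\ge1$,
\begin{enumerate}[(i)]
\item $\displaystyle\|\Delta p^x_{n-1}\|_1\le\frac{H_n(x)^{1/2}}{\epsilon n}$,
\item $\displaystyle\sum_{k=1}^nk\|\Delta p^x_{k-1}\|_1^2\le\frac{4}{\epsilon^2}H_n(x)$ \ and \ $\displaystyle\sum_{k=0}^{n-1}\|dp^x_k\|_1^2\le\frac4\epsilon H_n(x)$,
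\item $\displaystyle\|dP^n\|_{1\to1}\lesssim\frac{(1+\sup_yH_n(y))^{3/4}}{\sqrt n}$.
\end{enumerate}
\end{theo}

We record two further consequences of (i). The first improves, for graphs of intermediate growth, the rate $n^{-1/2}$ that laziness alone provides. The second bounds from below the window of any cutoff.

\begin{cor}\label{cor:growth}
Assume that $\Gamma$ is infinite, that \eqref{LB} holds, and that $V(x,r)\le A\exp(Ar^\alpha)m(x)$ for all $x$ and $r$, with $0<\alpha<1$. Then there is $C$, depending on the graph, such that $\|\Delta P^n\|_{1\to1}\le C n^{-1+\alpha/(4-2\alpha)}$ for all $n\ge1$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:ent}(i) with Lemma~\ref{lem:vol}(b) below.
\end{proof}

\begin{cor}\label{cor:window}
Let $\Gamma$ be finite and satisfy \eqref{LB}. Let $\pi_{\min}=\min_xm(x)/m(\Gamma)$, and let $t(\eta)$ be the total variation mixing time to precision $\eta$. Then, for $0<\eta<1/2$,
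\[
t(\eta)-t(1-\eta)+1\ge\frac{2\epsilon(1-2\eta)\,t(1-\eta)}{\sqrt{\log(1/\pi_{\min})}} .
\]
\end{cor}

\begin{proof}
Set $\delta_n=\frac12\max_x\|p_n^x-1/m(\Gamma)\|_1$, so that $t(\eta)=\min\{n:\delta_n\le\eta\}$. Lemma~\ref{lem:vol}(a) below gives $H_n(x)\le\log(1/\pi_{\min})$. Hence $\delta_{n-1}-\delta_n\le\sqrt{\log(1/\pi_{\min})}/(2\epsilon n)$. We may assume that $t(1-\eta)\ge1$. The left-hand sides for $t(1-\eta)\le n\le t(\eta)$ add up to at least $1-2\eta$, and the claim follows.
\end{proof}

Section~\ref{sec:prel} contains two lemmas on entropy. Theorems~\ref{thm:upper}, \ref{thm:Lp} and~\ref{thm:ent} are proved in Section~\ref{sec:up}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}. The volume of balls in the example is computed in the appendix.

\subsection{Comparison with other papers}

\begin{itemize}
\item \textbf{Comparison with \cite{Blunck,Dun1,Russ,CCFR}.} In these works, the estimates that lead to \eqref{eq:two} for $p=1$ are derived from Gaussian or sub-Gaussian bounds. By Theorem~\ref{thm:sharp}, such bounds cannot be dropped, even if doubling is strengthened to Ahlfors regularity. Theorem~\ref{thm:upper} gives what remains true without them.

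\item \textbf{Comparison with \cite{LP,CD2,Dun2}.} For the heat semigroup of a manifold, the analogues of the upper bounds in Theorem~\ref{thm:Lp} can be assembled from the angle of analyticity of Liskevich and Perelmuter \cite{LP} and the argument of \cite{CD2}. We claim no novelty for that case. That route uses complex times, whereas we work directly with the powers of $P$ and obtain bounds for each starting point. The main new point is Theorem~\ref{thm:sharp}. We know of no earlier example, doubling or not, in which the exponent $3/4$ is shown to be attained.

\item \textbf{Comparison with \cite{EK,BDKY} and \cite{DS,KS}.} Bounding space differences of the kernel by increments of entropy is the method of \cite{EK,BDKY}. Lemma~\ref{lem:diss} and the second inequality of Theorem~\ref{thm:ent}(ii) are variants of it. For time differences we borrow an idea from the thermodynamic uncertainty relations of statistical physics \cite{DS,KS}: a change of speed of the process can be imitated by a perturbation along the probability current, at a cost bounded by the entropy production. Proposition~\ref{prop:quad} carries this out in discrete time.

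\item \textbf{Comparison with \cite{BP}.} Barlow and Perkins showed that a walk on a graph of polynomial growth can travel a distance $\sqrt{n\log n}$ in time $n$. Our example starts from the same mechanism, namely exponential growth over a logarithmic number of stages. We add two things. Cubes that the walk is unlikely to enter make the graph Ahlfors regular. A second, steeper stretch, which the walk reaches at a nearly deterministic time, produces the exponent $3/4$.
\end{itemize}

\section{Preliminary results}\label{sec:prel}

\subsection{Dissipation of entropy}

For $\lambda,t\ge0$, let $\eta_\lambda(t)=(t+\lambda)\log(t+\lambda)-\lambda\log\lambda$. For a finitely supported function $u\ge0$, define
\[
\Ent_\lambda(u)=\sum_x\eta_\lambda(u(x))\,m(x),\qquad
I_\lambda(u)=\sum_{x,y}\mu_{xy}\frac{(u(x)-u(y))^2}{u(x)+u(y)+2\lambda}.
\]
These are finite sums, and $H_n(x)=\Ent_0(p_0^x)-\Ent_0(p_n^x)$. Positive values of $\lambda$ are only needed for Theorem~\ref{thm:Lp}.

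\begin{lem}\label{lem:diss}
For every finitely supported $u\ge0$ and every $\lambda\ge0$,
\[
I_\lambda(u)\le\frac2\epsilon\big(\Ent_\lambda(u)-\Ent_\lambda(Pu)\big).
\]
\end{lem}

\begin{proof}
Let $v=u+\lambda$. The inequality $\log s\le s-1$, with $s=\sqrt{b/a}$, gives $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. Since $\sum_x\mu_{xy}v(x)=m(y)Pv(y)$, we get
\begin{align*}
\Ent_\lambda(u)-\Ent_\lambda(Pu)
&=\sum_{x,y}\mu_{xy}\Big(v(x)\log\frac{v(x)}{Pv(y)}-v(x)+Pv(y)\Big)\\
&\ge\sum_{x,y}\mu_{xy}\big(\sqrt{v(x)}-\sqrt{Pv(y)}\big)^2=S_0+S_1 ,
\end{align*}
where $S_0$ collects the terms with $x=y$ and $S_1$ the others. By \eqref{LB}, $\sum_{x\ne y}\mu_{xy}\le\frac{1-\epsilon}\epsilon\mu_{yy}$ for each $y$. The triangle inequality and the Cauchy--Schwarz inequality then give
\[
\sum_{x,y}\mu_{xy}\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2
\le\Big(\sqrt{S_1}+\sqrt{\tfrac{1-\epsilon}\epsilon S_0}\Big)^2\le\frac{S_0+S_1}{\epsilon}.
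\]
It remains to use $(a-b)^2/(a+b)\le2(\sqrt a-\sqrt b)^2$.
\end{proof}

\subsection{Entropy and volume growth}

For Corollary~\ref{cor:growth} we need a weighted Davies--Gaffney estimate. It is proved in \cite[\S2.3]{Fen} from the integral maximum principle of \cite{CGZ}.

\begin{prop}\label{prop:DG}
Let $\Gamma$ be infinite and satisfy \eqref{LB}. There are $c,C>0$ such that, for all $F\subset\Gamma$, all $f\in L^2$ supported in $F$ and all $n\ge0$,
\[
\big\|e^{c\rho(\cdot,F)^2/(n+1)}P^nf\big\|_2\le C\|f\|_2 .
\]
\end{prop}

Bounds of the following kind are classical.

\begin{lem}\label{lem:vol}
\begin{enumerate}[(a)]
\item For all $x$ and $n$, $H_n(x)\le\log\big(V(x,n)/m(x)\big)$.
\item Under the assumptions of Corollary~\ref{cor:growth}, $\sup_xH_n(x)=O(n^{\alpha/(2-\alpha)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Jensen's inequality, because $p_n^x$ is supported in $B(x,n)$.

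For (b), let $g(y)=c\rho(x,y)^2/(n+1)$ and $\gamma=\langle p_n^x,g\rangle$. Proposition~\ref{prop:DG} gives $\langle p_n^x,\,m(x)p_n^xe^{2g}\rangle\le C^2$. By Jensen's inequality, $2\gamma-H_n(x)\le2\log C$. Jensen's inequality also gives $H_n(x)-\gamma\le\log Z$, where
\[
Z=\frac1{m(x)}\sum_ye^{-g(y)}m(y)\le A\sum_{r\in\N}\exp\Big(Ar^\alpha-\frac{cr^2}{n+1}\Big).
\]
Hence $H_n(x)\le2\log Z+2\log C=O(n^{\alpha/(2-\alpha)})$, uniformly in $x$.
\end{proof}

\section{Upper bounds}\label{sec:up}

\subsection{A quadratic estimate for the time derivative}

\begin{prop}\label{prop:quad}
Let $u\ge0$ be finitely supported. For all $\lambda\ge0$ and $n\ge1$,
\[
\sum_y\frac{\big(\Delta P^{n-1}u(y)\big)^2}{P^nu(y)+\lambda}\,m(y)\le\frac{\Ent_\lambda(u)-\Ent_\lambda(P^nu)}{\epsilon^2n^2}.
\]
\end{prop}

\begin{proof}
Set $u_k=P^ku$, $v_k=u_k+\lambda$, $z_0=0$ and $z_k=k\Delta u_{k-1}$. Then
\[
z_{k+1}=Pz_k+\Delta u_k .
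\]
If $u_k(y)=0$ with $k\ge1$, then $u_{k-1}(y)=0$ by \eqref{LB}. So $z_k$ vanishes wherever $v_k$ does. Let $Q_k=\sum_yz_k(y)^2m(y)/v_k(y)$. By Lemma~\ref{lem:diss}, it is enough to prove that
\begin{equation}\label{eq:step}
Q_{k+1}\le Q_k+\frac1{2\epsilon}I_\lambda(u_k).
\end{equation}

Fix $k$ and define
\[
\xi(x,y)=\frac{v_k(y)-v_k(x)}{v_k(x)+v_k(y)}\quad(x\ne y),\qquad
\xi(x,x)=-\frac1{\mu_{xx}}\sum_{y\ne x}\mu_{xy}\xi(x,y).
\]
By construction,
\begin{equation}\label{eq:mean}
\sum_y\mu_{xy}\xi(x,y)=0\qquad\text{for all }x.
\end{equation}
Since $\xi$ is antisymmetric off the diagonal, we also have, for all $y$,
\[
\sum_x\mu_{xy}v_k(x)\xi(x,y)=\sum_{x\ne y}\mu_{xy}\big(v_k(x)+v_k(y)\big)\xi(x,y)=m(y)\Delta u_k(y).
\]
Therefore
\[
m(y)z_{k+1}(y)=\sum_x\mu_{xy}v_k(x)\Big(\frac{z_k(x)}{v_k(x)}+\xi(x,y)\Big).
\]
The weights $\mu_{xy}v_k(x)$ in this sum add up to $m(y)v_{k+1}(y)$. We apply the Cauchy--Schwarz inequality and sum over $y$. The cross term vanishes by \eqref{eq:mean}, and we obtain
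\[
Q_{k+1}\le\sum_{x,y}\mu_{xy}v_k(x)\Big(\frac{z_k(x)}{v_k(x)}+\xi(x,y)\Big)^2
=Q_k+\sum_{x,y}\mu_{xy}v_k(x)\xi(x,y)^2 .
\]
By symmetry, the terms with $x\ne y$ in the last sum add up to $\frac12I_\lambda(u_k)$. For the diagonal terms, the Cauchy--Schwarz inequality and \eqref{LB} give
\[
\mu_{xx}\xi(x,x)^2\le\frac{1-\epsilon}{\epsilon}\sum_{y\ne x}\mu_{xy}\xi(x,y)^2 .
\]
This proves \eqref{eq:step}.
\end{proof}

\subsection{Gradient bounds at a fixed time}

Lemma~\ref{lem:diss} only controls the gradient on average over time. The next lemma passes to a fixed time by averaging over the longest interval on which the time derivative allows it.

\begin{lem}\label{lem:fixed}
Let $1\le p<2$, $N\ge1$ and $h\ge1$. Assume that
\[
\|\Delta P^n\|_{p\to p}\le\frac{\sqrt h}{n}\quad(1\le n\le N),\qquad
\sum_{k=0}^{N-1}\|dP^kf\|_p^2\le h\|f\|_p^2\quad(f\in L^p).
\]
Then $\|dP^N\|_{p\to p}\le21\,h^{3/4}/\sqrt N$.
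\end{lem}

\begin{proof}
Let $a_n=\|dP^n\|_{p\to p}$. Since $a_n\le2$, we may assume that $N\ge3$. Let $1\le q\le n\le N/3$ be integers. We have
\[
dP^{2n}=\frac1q\sum_{j=0}^{q-1}dP^{2n+j}+\frac1q\sum_{j=0}^{q-1}\sum_{i=0}^{j-1}(dP^n)(\Delta P^n)P^i .
\]
With the Cauchy--Schwarz inequality for the first sum, the two assumptions give
\[
a_{2n}\le\sqrt{\frac hq}+\frac{q\sqrt h}{n}\,a_n .
\]
If $n\ge4\sqrt h$, we take $q=\lfloor n/(4\sqrt h)\rfloor\ge n/(8\sqrt h)$ and get
\[
a_{2n}\le\frac{4h^{3/4}}{\sqrt n}+\frac{a_n}4 .
\]
This also holds if $n<4\sqrt h$, because $a_{2n}\le2$. Hence $b_n=\sqrt n\,a_n$ satisfies $b_{2n}\le6h^{3/4}+b_n/2$, and $b_1\le2$. By induction, $b_{2n}\le12h^{3/4}$ for every power of two $n\le N/3$. For the largest such $n$ we have $N/3<2n\le N$, so that $a_N\le a_{2n}\le12\sqrt3\,h^{3/4}/\sqrt N$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:upper}, \ref{thm:Lp} and \ref{thm:ent}}

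\begin{proof}[Proof of Theorem \ref{thm:ent}]
Let $0\le j<k$. Apply Proposition~\ref{prop:quad} with $u=p_j^x$, $\lambda=0$ and $n=k-j$. Since $\|p_k^x\|_1=1$, the Cauchy--Schwarz inequality gives
\[
\|\Delta p^x_{k-1}\|_1^2\le\frac{H_k(x)-H_j(x)}{\epsilon^2(k-j)^2}.
\]
The choice $j=0$ is (i). The choice $j=\lfloor k/2\rfloor$ gives
\[
\sum_{k=1}^nk\|\Delta p^x_{k-1}\|_1^2\le\frac4{\epsilon^2}\sum_{k=1}^n\frac{H_k(x)-H_{\lfloor k/2\rfloor}(x)}k .
\]
An increment $H_{t+1}(x)-H_t(x)$ occurs on the right only for $t+1\le k\le2t+1$, so its total coefficient is at most $1$. This proves the first inequality in (ii). The second one follows from Lemma~\ref{lem:diss}, because $\|du\|_1^2\le2\|u\|_1I_0(u)$ for $u\ge0$.

By Minkowski's inequality, (i) and (ii) extend from point masses to $L^1$. They show that the assumptions of Lemma~\ref{lem:fixed} hold with $p=1$, $N=n$ and $h=4\epsilon^{-2}(1+\sup_yH_n(y))$. This gives (iii).
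\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{PG} and Lemma~\ref{lem:vol}(a), $H_{n+1}(x)\lesssim\log n$ uniformly in $x$. The two norm bounds follow from parts (i) and (iii) of Theorem~\ref{thm:ent}. By part (ii),
\[
K^2\sum_{k\in E}\frac1k\le\sum_{k=1}^n\big(k\|\Delta p_k^x\|_1^2+\|dp_k^x\|_1^2\big)\lesssim\log n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $u\ge0$ be finitely supported and let $u_k=P^ku$. For $\lambda>0$, set
\[
\theta_\lambda(t)=\eta_\lambda(t)-(1+\log\lambda)t=\int_0^t\frac{t-s}{s+\lambda}\,ds\ge0 .
\]
Since $P$ preserves integrals,
\begin{equation}\label{eq:theta}
\Ent_\lambda(u)-\Ent_\lambda(u_n)\le\sum_x\theta_\lambda(u(x))\,m(x)\qquad\text{for all }n.
\end{equation}
With $\kappa=\int_0^\infty\lambda^{p-2}(1+\lambda)^{-1}d\lambda\in(0,\infty)$, we have, for $t>0$,
\[
\int_0^\infty\frac{\lambda^{p-2}}{t+\lambda}\,d\lambda=\kappa\,t^{p-2},\qquad
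\int_0^\infty\theta_\lambda(t)\lambda^{p-2}\,d\lambda=\frac{\kappa\,t^p}{p(p-1)} .
\]
We insert \eqref{eq:theta} in Proposition~\ref{prop:quad}, and in the sum over $k$ of Lemma~\ref{lem:diss} applied to $u_k$. We then integrate against $\lambda^{p-2}d\lambda$. With $\bar u_k(x,y)=\frac12(u_k(x)+u_k(y))$, this gives
\[
\sum_y\frac{(\Delta u_{n-1}(y))^2}{u_n(y)^{2-p}}\,m(y)\le\frac{\|u\|_p^p}{\epsilon^2(p-1)n^2},\qquad
\sum_{k\ge0}\sum_{x,y}\mu_{xy}\frac{du_k(x,y)^2}{\bar u_k(x,y)^{2-p}}\le\frac{4\|u\|_p^p}{\epsilon(p-1)} .
\]
On any measure space, H\"older's inequality gives $\|z\|_p^2\le\|v\|_p^{2-p}\int z^2/v^{2-p}$ when $v\ge0$ and $z$ vanishes wherever $v$ does. Both $\|u_n\|_p^p$ and $\sum_{x,y}\mu_{xy}\bar u_k(x,y)^p$ are at most $\|u\|_p^p$. Hence
\[
\|\Delta P^{n-1}u\|_p^2\le\frac{\|u\|_p^2}{\epsilon^2(p-1)n^2},\qquad
\sum_{k\ge0}\|dP^ku\|_p^2\le\frac{4\|u\|_p^2}{\epsilon(p-1)} .
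\]
By splitting into positive and negative parts and by density, these bounds hold on all of $L^p$ with an extra factor $4$. The first bound of the theorem follows. The second is Lemma~\ref{lem:fixed} with $h=16\epsilon^{-2}(p-1)^{-1}$.
\end{proof}

\section{Lower bounds on an Ahlfors regular graph}\label{sec:ex}

The graph is built around a tube whose width doubles at prescribed places. The walk drifts towards the wider end. It crosses $h$ sections of length $\ell$ in a time of order $h\ell^2$, with fluctuations of order $\sqrt h\,\ell^2$ only. We place next $h$ sections of length $h^{-1/4}\ell$, whose total crossing time is of the size of these fluctuations. Most of the mass then travels a distance $h^{3/4}\ell$ during one deterministic time interval of length about $\sqrt h\,\ell^2$. Polynomial growth allows $h\simeq\log\ell$.

\subsection{Construction of the graph}

Let $i_0$ be a large integer. For $i\ge i_0$, set
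\[
R=2^i,\qquad h=\Big\lfloor\frac i{24}\Big\rfloor,\qquad \ell=\Big\lfloor\frac R{8h}\Big\rfloor,\qquad \ell'=\lfloor h^{-1/4}\ell\rfloor,\qquad s_i=\Big\lceil\frac{3i}4\Big\rceil .
\]
The dependence of $R,h,\ell,\ell'$ on $i$ is left implicit.

\paragraph{The widths.} We define a sequence $(w_k)_{k\ge0}$ of powers of two. For $k<2^{i_0}$, let $w_k=2^{s_{i_0}}$. In $[R,2R)$, take consecutive intervals of integers $J_1,\dots,J_{3h}$, starting at $R$, with
\[
|J_j|=\ell'\ \text{ if }h<j\le2h,\qquad |J_j|=\ell\ \text{ otherwise},
\]
and let $w_k=2^{s_i+j-1}$ for $k\in J_j$. After $J_{3h}$, the width is halved every $\ell$ steps until it equals $2^{s_{i+1}}$. It keeps this value up to $2R$. There is room for this, since $6h\ell<R$. We have
\begin{equation}\label{eq:width}
R^{3/4}\le w_k\le R^{7/8}\qquad(R\le k<2R).
\end{equation}
A \emph{block} is a maximal interval on which $w$ is constant. As $\ell'\simeq R\,i^{-5/4}$, we can choose $i_0$ so large that all widths are at least $4$ and
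\begin{equation}\label{eq:block}
\text{the length of each block is at least its width.}
\end{equation}

\paragraph{The tube.} The graph $\Tu$ is the union of the levels $L_k=\{k\}\times(\Z/w_k\Z)^3$, $k\ge0$. Each level carries the edges of the discrete torus. If $w_k=w_{k+1}$, we join $(k,y)$ to $(k+1,y)$. If two consecutive levels have widths $w$ and $2w$, in either order, we join each point $y\in\{0,\dots,2w-1\}^3$ of the wider one to the point $\lfloor y/2\rfloor$ of the narrower one, the integer part being taken in each coordinate. The vertices $(k,0)$ form a path, which we call the \emph{spine}.

\paragraph{The cubes.} For $k\ge1$, let $\nu_k$ be the largest power of two dividing $k$, and let $C_k$ be a copy of the grid $\{0,\dots,\nu_k-1\}^4$. The graph $\Gamma$ is obtained from $\Tu$ by joining a corner of $C_k$ to $(k,0)$ with one edge, for every $k\ge1$. We say that the vertices of $L_k\cup C_k$ have level $k$. The level is a $1$-Lipschitz function on $\Gamma$.

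\medskip
The degrees in $\Gamma$ are at most $16$. We equip $\Gamma$ with the lazy simple random walk, so that $m\simeq1$. By Lemma~\ref{lem:ahlfors} in the appendix, $\Gamma$ is Ahlfors regular of dimension $4$.

\subsection{Concentration of the crossing time}

For $i\ge i_0$, set
\[
k_0=\min J_{\lfloor h/2\rfloor},\qquad a=\min J_{h+1},\qquad b=\min J_{2h+1},\qquad k_1=\max J_{3h},\qquad\sigma=\sqrt h\,\ell^2 .
\]
Thus $[a,b)$ is the steep stretch, and $b-a=h\ell'$.

\begin{prop}\label{prop:cross}
For all large $i$ there are integers $t_-<t_+$, with $t_-\simeq h\ell^2$ and $t_+-t_-\lesssim\sigma$, such that the following holds. With probability at least $9/10$, the walk on $\Gamma$ started from a uniform point of $L_{k_0}$ has level less than $a$ at time $t_-$ and level greater than $b$ at time $t_+$.
\end{prop}

\begin{proof}
We first study the lazy simple random walk on $\Tu$, with the same initial law. Let $Y_t$ be its level at time $t$.

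\medskip\noindent\textbf{Step 1: the level process.}
Let $c_k=\max(w_k,w_{k+1})^3$ be the number of edges between $L_k$ and $L_{k+1}$. The total weight of $L_k$ in $\Tu$ is $M_k=2(6w_k^3+c_{k-1}+c_k)$, so that $c_k\simeq M_k\simeq w_k^3$. All the vertices of $L_k$ have the same number of neighbours in $L_{k+1}$, and the same number in $L_{k-1}$. This has two consequences. First, $(Y_t)$ is a Markov chain, which moves from $k$ to $k+1$ with probability $c_k/M_k$ and to $k-1$ with probability $c_{k-1}/M_k$. Second, the Markov operator of $\Tu$ preserves the functions that are constant on levels. So, given $Y_t=k$, the position at time $t$ is uniform on $L_k$.

\medskip\noindent\textbf{Step 2: a function with unit drift.}
Define an increasing function $\varphi$ on $\{R,\dots,k_1\}$ by $\varphi(k_0)=0$ and
\[
\varphi(k+1)-\varphi(k)=\frac{M_R+\dots+M_k}{c_k}.
\]
For $R<k<k_1$ we then have
\begin{equation}\label{eq:drift}
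\mathbb E\big[\varphi(Y_{t+1})-\varphi(Y_t)\,\big|\,Y_t=k\big]=1 .
\end{equation}
The size of the levels is multiplied by $8$ from one interval $J_j$ to the next. So, for $k\in J_j$ with $k<k_1$, and with the convention $|J_0|=0$,
\[
|J_{j-1}|\lesssim\varphi(k+1)-\varphi(k)\lesssim\sum_{j'=1}^{j}8^{j'-j}|J_{j'}|\lesssim\ell .
\]
Let $T=\varphi(a)$. Summing these bounds over $k$, we find for large $i$ that
\begin{equation}\label{eq:long}
-\varphi(R)\simeq T\simeq\varphi(k_1)-\varphi(b)\simeq h\ell^2=\sqrt h\,\sigma ,
\end{equation}
and
\begin{equation}\label{eq:short}
\varphi(b)-\varphi(a)\lesssim\sum_{j=1}^h\ell'\big(\ell'+8^{-j}\ell\big)\lesssim h\ell'^2+\ell\ell'\lesssim\sigma .
\end{equation}

\medskip\noindent\textbf{Step 3: fluctuations.}
Let $\tau$ be the first time at which $Y_t\in\{R,k_1\}$. By \eqref{eq:drift}, $Z_t=\varphi(Y_{t\wedge\tau})-t\wedge\tau$ is a martingale with $Z_0=0$. Its increments are $O(\ell)$, so $\mathbb EZ_t^2\lesssim T\ell^2\simeq\sigma^2$ for $t\le2T$. By Doob's inequality and \eqref{eq:short}, there is a numerical constant $K\ge1$ such that $\varphi(b)\le T+K\sigma$ and such that the event
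\[
G=\Big\{\max_{t\le2T}|Z_t|\le K\sigma\Big\}
\]
has probability at least $19/20$. Set
\[
t_-=\lfloor T-2K\sigma\rfloor,\qquad t_+=\lceil T+3K\sigma\rceil .
\]
For large $i$, \eqref{eq:long} gives $T/2\le t_-<t_+\le2T$. On $G$ we have
\[
-K\sigma\le\varphi(Y_{t\wedge\tau})\le T+4K\sigma+1\qquad(t\le t_+).
\]
For large $i$, this range contains neither $\varphi(R)$ nor $\varphi(k_1)$, again by \eqref{eq:long}. Hence $\tau>t_+$ on $G$. On $G$ it follows that
\[
\varphi(Y_{t_-})\le T-K\sigma<\varphi(a),\qquad\varphi(Y_{t_+})\ge T+2K\sigma>\varphi(b),
\]
that is, $Y_{t_-}<a$ and $Y_{t_+}>b$.

\medskip\noindent\textbf{Step 4: the walk does not meet the cubes.}
A vertex of $\Tu$ outside the spine has the same neighbours in $\Tu$ and in $\Gamma$. The two walks can therefore be coupled so that they agree until they first visit the spine. By Step 1 and \eqref{eq:width}, the probability that the walk on $\Tu$ visits a vertex of the spine with level in $[R,k_1]$ by time $t_+$ is at most
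\[
(t_++1)R^{-9/4}\lesssim h\ell^2R^{-9/4}\lesssim R^{-1/4}.
\]
This is less than $1/20$ for large $i$. On $G$, and outside this event, the two walks agree up to time $t_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
The upper bounds are given by Theorems~\ref{thm:upper} and~\ref{thm:Lp}.

Let $i$ be large, and let $u$ be the density of the uniform law on $L_{k_0}$, so that $\|u\|_1=1$. Let $F$ be the function equal to $\min(\max(k,a),b)-a$ on the vertices of level $k$. It is $1$-Lipschitz and takes its values in $[0,h\ell']$. By Proposition~\ref{prop:cross},
\[
\frac45\,h\ell'\le\langle P^{t_+}u-P^{t_-}u,F\rangle=-\sum_{t=t_-}^{t_+-1}\langle\Delta P^tu,F\rangle .
\]
The sum has $O(\sigma)$ terms. Each of them is bounded in absolute value by $h\ell'\|\Delta P^{t_-}\|_{1\to1}$. By \eqref{eq:ibp}, each is also bounded by $\frac12\|dP^{t_-}\|_{1\to1}$. Since $t_-\simeq h\ell^2$, we obtain
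\[
\|\Delta P^{t_-}\|_{1\to1}\gtrsim\frac1\sigma\simeq\frac{h^{1/2}}{t_-},\qquad
\|dP^{t_-}\|_{1\to1}\gtrsim\frac{h\ell'}{\sigma}\simeq\frac{h^{1/4}}{\ell}\simeq\frac{h^{3/4}}{\sqrt{t_-}} .
\]
Now $t_-\simeq4^i/i$ and $h\simeq i$. Given a large $n$, take the smallest admissible $i$ for which $t_-\ge n$. Then $t_-\simeq n$ and $h\simeq\log n$. The two norms are nonincreasing in time, so the lower bounds on $L^1$ hold for all large $n$. By the same monotonicity they hold for all $n\ge2$, with a smaller constant.

Finally, let $1<p<2$ and $n=\lceil e^{1/(p-1)}\rceil$. For each $x$, the functions $\Delta p_n^x$ and $dp_n^x$ are supported on sets of measure $O(n^4)$. Moreover $n^{4(1-1/p)}\lesssim1$ and $\|p_0^x\|_p\simeq1$. H\"older's inequality therefore gives
\[
\|\Delta P^n\|_{1\to1}\lesssim\|\Delta P^n\|_{p\to p},\qquad\|dP^n\|_{1\to1}\lesssim\|dP^n\|_{p\to p}.
\]
As $\log n\ge1/(p-1)$, the lower bounds on $L^p$ follow.
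\end{proof}

\appendix

\section{Volume of balls in the example}

\begin{lem}\label{lem:ahlfors}
In the graph $\Gamma$ of Section~\ref{sec:ex}, $\#B(x,r)\simeq r^4$ for all $x\in\Gamma$ and $r\ge1$.
\end{lem}

\begin{proof}
The degrees are bounded, so we may assume that $r$ is large. Each cube is attached by a single edge. Hence the tube and the cubes are isometrically embedded in $\Gamma$. The levels met by $B(x,r)$ lie in an interval $I$ of at most $2r+1$ integers.

\medskip\noindent\textbf{Upper bound in the cubes.}
The ball contains $O(\min(\nu_k,r)^4)$ vertices of $C_k$. If $2^j\le r$, then $I$ contains $O(r2^{-j})$ multiples of $2^j$. The cubes therefore contribute at most a constant times
\[
\sum_{2^j\le r}r2^{-j}\,2^{4j}\lesssim r^4 .
\]

\noindent\textbf{Upper bound in the tube.}
If $x\in C_k$, we may replace $x$ by $(k,0)$. So let $x\in L_k$. It is enough to show that the ball contains $O(r^3)$ vertices of each $L_{k'}$, $k'\in I$.

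Suppose that $r\ge w_k/2$. If $w_{k'}>2w_k$, then a whole block of width $w_{k'}/2$ lies between $k$ and $k'$, and \eqref{eq:block} gives $w_{k'}\le2r$. Otherwise $w_{k'}\le 2w_k\le4r$. In both cases $\#L_{k'}\lesssim r^3$.

Suppose that $r<w_k/2$. By \eqref{eq:block}, a path of length at most $r$ from $x$ stays in the block of $k$ and the adjacent blocks. It only meets widths between $w_k/2$ and $2w_k$. Associate with a vertex $(k',y)$ the point $y/w_{k'}\in(\R/\Z)^3$. Along such a path in $\Tu$, each coordinate of this point moves by at most $2/w_k$ per step. So the ball contains at most $(8r+1)^3$ vertices of $L_{k'}$.

\medskip\noindent\textbf{Lower bound.}
Let first $x\in L_k$. Every vertex of the tube has a neighbour in the next level. If $w_{k'}\ge r/8$ for all $k'\in[k,k+r/4]$, then $B(x,r)$ contains a ball of radius $r/2$ of each of these tori, and $\#B(x,r)\gtrsim r^4$. Otherwise, we can reach a level of width less than $r/8$, and then the spine inside that level, in at most $r/4+3r/16<r/2$ steps. Choose $j$ with $r/8<2^j\le r/4$. At most $r/4$ further steps along the spine lead to a positive level $k''$ divisible by $2^j$. The cube $C_{k''}$ has side at least $r/8$, and $B(x,r)$ contains all its vertices within distance $r/4-1$ of a corner. Again $\#B(x,r)\gtrsim r^4$.

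Let now $x\in C_k$. If $\nu_k\ge r/16$, then $\#(B(x,r)\cap C_k)\gtrsim r^4$. If not, $x$ is within distance $r/2$ of the tube, and the previous case applies with radius $r/2$.
\end{proof}

\end{document}
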